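\documentclass[12pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\def\O{{\cal O}}
\def\B{{\cal B}}
\def\N{{\cal N}}
\def\F{{\cal F}}
\def\K{{\cal K}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\uu{{\mathfrak u}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\FF{{\mathbb F}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}\,}
\def\AC{{\rm AC}}
\def\SS{{\rm SS}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Real conjugacy classes and the Bruhat decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

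\begin{abstract}
Let $G$ be a real reductive group and let $P$ be a minimal parabolic subgroup. We study which conjugacy classes of $G$ meet a cell $PwP$, for $w$ of minimal length in an elliptic class of the restricted Weyl group. We show that an arbitrary class meets the cell if and only if its asymptotic cone at a suitable semisimple element does. This reduces the question for all classes to a finite set of isolated ones. For the unitary, orthogonal and symplectic groups and their quaternionic analogues, we determine the real unipotent classes meeting each such cell. This gives a real counterpart of Lusztig's map for these groups.
\end{abstract}

\noindent{\bf Key words:} conjugacy class, Bruhat decomposition, real reductive group, unipotent class, asymptotic cone

\noindent{\bf MSC:} 20G20; 20E45; 20F55; 17B08; 14M15

\section*{Introduction}

A reductive group has two natural partitions, one into conjugacy classes and one into Bruhat cells. Much of the geometry of a class can be read from the list of cells that it meets. Steinberg's cross-section for the regular classes lies in the cell of a Coxeter element (\cite{St}). Ellers and Gordeev asked for the list in general, over any field, and treated generalized Coxeter cells (\cite{EG}). Carnovale proved that in zero or good odd characteristic a class is spherical precisely when all the cells in its list are indexed by involutions (\cite{Ca}); see also \cite{CLT}.

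Over an algebraically closed field the central result is due to Lusztig (\cite{L1}). If $w$ has minimal length in its conjugacy class, then among the unipotent classes meeting the cell of $w$ there is a smallest one, $\Phi(w)$. The construction reduces to elliptic $w$, and it led to a partition of the whole group into finitely many strata (\cite{L2}). Transversal slices contained in these cells were constructed in \cite{Se} and \cite{HL}.

These results concern geometric classes. Over $\R$ the question is a different one. A complex class splits into several real classes, and a real class may miss a real cell although their complexifications intersect. In $Sp_4(\R)$ there are regular semisimple classes lying entirely inside the big cell, whereas every complex regular class meets the Coxeter cell. Counting points over finite fields, which settles the exceptional types in \cite{L1}, gives no information here. The aim of this paper is to treat real classes with arbitrary Jordan decomposition.

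Let $G$ be the group of real points of a connected reductive $\R$-group, $P$ a minimal parabolic subgroup and $W$ the restricted Weyl group. We call $w\in W$ {\em minimal elliptic} if it has minimal length in an elliptic conjugacy class. For a semisimple $s\in G$ with centralizer $H$, let $\uu_s$ be the explicit star-shaped neighbourhood of the nilpotent cone of ${\rm Lie}(H)$ defined in \eqref{us}. For $X\in\uu_s$ let $\AC_H(X)$ be the asymptotic cone of the $H$-orbit of $X$. It is a finite union of real nilpotent orbits.

\medskip

\noindent{\bf Theorem A} Let $w$ be minimal elliptic, let $s$ be semisimple and let $X\in\uu_s$. The class of $s\exp X$ meets $PwP$ if and only if the class of $s\exp e$ meets $PwP$ for some $e\in\AC_H(X)$. If $G$ is semisimple, the question for an arbitrary class is thereby reduced to the same question for finitely many isolated classes.

\medskip

The unipotent classes are isolated, and we settle them for the groups $U(p,q)$, $SO(p,q)$, $Sp_{2n}(\R)$, $Sp(p,q)$ and $O^*(2n)$. Here the elliptic classes of $W$ are indexed by partitions $\lambda=(\lambda_1\geq\cdots\geq\lambda_\sigma)$ of the real rank, and we put $R_d=\sum_j\max(2\lambda_j-d,0)$. For $e$ nilpotent let $\rho_d$ be the rank of $e^d$, and let $(p_d,q_d)$ be the signature of the form $(e^dx,y)$, with the conventions of \S\ref{classical}.

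\medskip

\noindent{\bf Theorem B} The class of $\exp e$ meets the cell of a minimal elliptic element of type $\lambda$ if and only if the following conditions hold.
\begin{enumerate}
\item $\rho_d\geq R_d$ for all odd $d$, and $p_d,\,q_d\geq R_d/2$ for all even $d$.
\item If $G$ is orthogonal, then $\rho_d>R_d$ whenever $d$ is even and $2\lambda_{j+1}\leq d\leq 2\lambda_j$ for some odd $j\leq\sigma$ (with $\lambda_{\sigma+1}=0$).
\end{enumerate}

Together the two theorems give a criterion for every class of $U(p,q)$, and for every class without negative real eigenvalues in the other four families. We do not decide the isolated classes of the exceptional groups, nor those of the non-unitary classical groups having both eigenvalues $1$ and $-1$.

Theorem A has an elementary analogue in the Lie algebra: an orbit meets the Slodowy slice at $e$ exactly when $e$ lies in its asymptotic cone (compare \cite{Ha}, \cite{AA}). That statement comes from a contracting action on the slice. A Bruhat cell has no such action, and a family of elements of $PwP$ with converging eigenvalues may well escape to infinity. We replace the contraction by an argument with sheaves. We use the observation of Mirkovi\'c and Vilonen (\cite{MV}) that character sheaves have nilpotent microsupport, and we show that for such a sheaf the asymptotic cone of an orbit detects the stalk on the orbit. This is close in spirit to the work of Schmid and Vilonen on wave front cycles (\cite{SV}), although the proof is independent of it.

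The paper is organized as follows. Notation and the required facts on sheaves are collected in \S\ref{prelim}. In \S\ref{bruhat} we recall the reduction to minimal elliptic elements of Levi subgroups, and we inspect the elliptic classes of $Sp_4(\R)$. In \S\ref{elliptic} we show that the classes meeting a minimal elliptic cell form an open set. Theorem A is proved in \S\ref{cones}, and Theorem B in \S\ref{classical}.

\section{Preliminaries}\label{prelim}

Throughout, ${\bf G}\subset GL_n$ is a connected reductive group over $\R$, $G={\bf G}(\R)$ and $\g={\rm Lie}(G)$. Conjugacy is always $G$-conjugacy unless another group is named. The form $\kappa(X,Y)={\rm tr}(XY)$ is nondegenerate on $\g$ and on the centralizer $\g^s$ of any semisimple $s$. We use it to identify these spaces with their duals, and we trivialize $T^*G$ by left translations. Nilpotent means nilpotent as a matrix.

Let $P={\bf P}(\R)$ be a minimal parabolic subgroup, and let $(W,S)$ be the restricted Weyl group, with length function $\ell$ and longest element $w_0$. The cells $C(w)=PwP$ are the double cosets of a Tits system, and $C(w)$ is the set of real points of the variety ${\bf P}w{\bf P}$ (\cite[\S5]{BT}).

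The points of the compact manifold $\B=G/P$ are called chambers. We write $\delta(aP,bP)=w$ if $a^{-1}b\in C(w)$. For $x\in\B$ let $\p_x$ be the Lie algebra of its stabilizer and $\n_x=\p_x^\perp$ its nilradical. We put
$$\Omega_w=\bigcup_{h\in G}hC(w)h^{-1},\qquad Y_w(g)=\{x\in\B~|~\delta(x,gx)=w\}.$$
The class of $g$ meets $C(w)$ if and only if $g\in\Omega_w$, if and only if $Y_w(g)\neq\emptyset$.

A conjugacy class of $W$ is elliptic if it meets no $W_J$ with $J\subsetneq S$. We shall use the following results.
\begin{itemize}
\item[(W1)] Every $w$ can be brought to an element of minimal length in its class by successive conjugations by simple reflections, none of which increases the length. An element of minimal length is minimal elliptic in the subgroup generated by its support (\cite[\S3.1, Theorem 3.2.9]{GP}).
\item[(W2)] Two minimal elliptic elements in the same class are linked by successive conjugations by simple reflections preserving the length (\cite[Theorem 3.2.7]{GP}).
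\item[(W3)] Every elliptic class contains a minimal elliptic element $w$ such that, in the positive braid monoid, some power of the lift of $w$ is left divisible by the lift of $w_0$ (\cite{GM}, \cite[\S4.3]{GP}).
\end{itemize}

If $H$ is the centralizer of a semisimple element and $X\in{\rm Lie}(H)$, the {\em asymptotic cone} $\AC_H(X)$ is the set of limits of sequences $t_i\Ad(h_i)X$ with $h_i\in H$, $t_i>0$ and $t_i\to0$. It is closed and $H$-stable, and it consists of nilpotent elements.

By a complex we mean an object of the bounded derived category of sheaves of vector spaces over $\FF=\FF_2$. We write $\FF_Z$ for the constant sheaf on a locally closed set $Z$, extended by zero. The microsupport $\SS(\F)$ is a closed subset of the cotangent bundle which projects onto the support of $\F$. A complex is called locally constant on a subset if its cohomology sheaves are. It is called conic if it lives on a vector space and is locally constant on open rays. The following facts are in \cite{KS}.
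\begin{itemize}
\item[(S1)] If $f$ is proper and $(y,\xi)\in\SS(Rf_*\F)$, then $(x,f^*\xi)\in\SS(\F)$ for some $x\in f^{-1}(y)$ (Proposition 5.4.4).
\item[(S2)] If $f$ is a submersion, $\SS(f^{-1}\F)$ is the pull-back of $\SS(\F)$. A complex on the source is locally constant on the fibres of $f$ if and only if its microsupport annihilates their tangent spaces (Proposition 5.4.5). If $f$ is a topologically trivial bundle with fibre $\R$, such a complex is a pull-back (Proposition 2.7.8).
\item[(S3)] For a complex ${\cal A}$ on a real vector space $E$ put
$${\cal A}^\wedge=Rp_{2!}\left(\FF_{\{\langle y,\xi\rangle\leq0\}}\otimes p_1^{-1}{\cal A}\right),$$
where $p_1,p_2$ are the projections of $E\times E^*$. On conic complexes this is an equivalence (Theorem 3.7.9), and $\SS({\cal A}^\wedge)=\{(\xi,-y)~|~(y,\xi)\in\SS({\cal A})\}$ (Theorem 5.5.5).
\end{itemize}
Applying (S2) to the action map of a Lie group, we see that a complex is locally constant on the orbits if and only if its microsupport annihilates their tangent spaces. For arbitrary complexes ${\cal A}$ on $E$ and ${\cal A}'$ on $E^*$, the projection formula gives
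\begin{equation}\label{parseval}
R\Gamma_c(E,{\cal A}\otimes{\cal A}'^\wedge)\cong R\Gamma_c(E^*,{\cal A}^\wedge\otimes{\cal A}'),
\end{equation}
because both sides compute the cohomology with compact support of ${\cal A}\boxtimes{\cal A}'$ on $\{\langle y,\xi\rangle\leq 0\}$.

\section{Conjugacy classes and Bruhat cells}\label{bruhat}

The following reduction goes back to Deligne and Lusztig (\cite{DL}); see also \cite{EG}.

\begin{lemma}\label{shift}Let $w\in W$ and $r\in S$.
\begin{enumerate}
\item If $\ell(rwr)=\ell(w)$ then $\Omega_{rwr}=\Omega_w$.
\item If $\ell(rwr)=\ell(w)-2$ then $\Omega_w=\Omega_{rw}\cup\Omega_{rwr}$.
\item Let $Q=LU_Q$ be the standard parabolic subgroup of type $J$, let $w\in W_J$ and let $\Omega_w^L$ be the analogue of $\Omega_w$ in $L$. Then $\Omega_w$ is the union of the conjugates of $\Omega_w^LU_Q$.
\end{enumerate}
\end{lemma}
\pf For subsets $A,A'$ of $G$, the products $AA'$ and $A'A$ meet the same classes.

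In 1 we may assume $rwr\neq w$, so one of $rw$, $wr$ is shorter than $w$. If it is $rw$, then $C(w)=C(r)C(rw)$ and $C(rwr)=C(rw)C(r)$. The other case is symmetric.

In 2 we have $C(w)=C(r)C(rwr)C(r)$, and $C(rwr)C(r)C(r)=C(rwr)\cup C(rw)$.

Statement 3 follows from $C(w)=(P\cap L)w(P\cap L)U_Q$.\qed

By (W1) and induction on the length, every $\Omega_w$ is a finite union of sets as in Lemma \ref{shift} (3), attached to minimal elliptic elements of Levi subgroups. The list of these elements depends only on $(W,S)$ and $w$. By (W2), for $w$ minimal elliptic the set $\Omega_w$ depends only on the class of $w$.

\subsection{The case of $Sp_4(\R)$}

We illustrate the real phenomena on the regular elliptic elements of $Sp_4(\R)$. Such an element $g$ rotates two orthogonal symplectic planes through angles $\theta_1,\theta_2$, with $0<|\theta_i|<\pi$ and $|\theta_1|\neq|\theta_2|$. Orienting the planes suitably, for $v=v_1+v_2$ we have
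$$(gv,v)=\sin\theta_1\,|v_1|^2+\sin\theta_2\,|v_2|^2.$$
The complex class of $g$ does not depend on the signs of the angles. A chamber is an isotropic flag $F_1\subset F_2$.

If the angles have opposite signs, there is $v\neq0$ with $(gv,v)=0$. Both its components are nonzero, so it is a cyclic vector for $g$. The flag $\langle v\rangle\subset\langle v,gv\rangle$ and its image under $g$ are then in Coxeter position.

If the angles have the same sign, there is no such $v$. For every flag we then have $gF_1\not\subset F_1^\perp$ and $gF_2\cap F_2=0$, so the class of $g$ is contained in $C(w_0)$. In this case the form $(Xv,v)$ attached to $X=\log g$ is definite, so $(ev,v)$ is semidefinite for all $e\in\AC_G(X)$. This excludes the regular nilpotent elements. By \cite{St}, the only unipotent elements in the Coxeter cell are the regular ones, in agreement with Theorem A.

\section{Minimal elliptic elements}\label{elliptic}

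For Borel subgroups over an algebraically closed field the next statement follows from \cite{HL}. We give an argument valid for all real forms.

\begin{proposition}\label{open}If $w$ is minimal elliptic then $\Omega_w$ is open in $G$.
\end{proposition}
\pf We may assume that $w$ is as in (W3). We show that the conjugation map $G\times C(w)\to G$ is a submersion. It is enough to do so at the points $(1,g)$.

Let $x$ be the chamber $P$. The image of the differential contains $\p_x$ and $(\Ad(g^{-1})-1)\g$. So an element $\xi$ orthogonal to it lies in $\n_x$ and is fixed by $g$. We have to prove that $\xi=0$.

Let ${\cal C}=\{y\in\B~|~\xi\in\n_y\}$. If $z$ lies on a minimal gallery from $y$ to $y'$, then every root of an apartment containing $y$ and $y'$ also contains $z$. Hence $\n_y\cap\n_{y'}\subset\n_z$, and ${\cal C}$ contains every minimal gallery between two of its chambers.

All the chambers $g^ix$ lie in ${\cal C}$, and $\delta(g^ix,g^{i+1}x)=w$. Thus, for every $d$, the set ${\cal C}$ contains a gallery whose type is the $d$-th power of a reduced word for $w$. A braid relation replaces a minimal subgallery by another one with the same ends, so it keeps the gallery inside ${\cal C}$. By (W3), ${\cal C}$ contains a gallery whose type is a reduced word for $w_0$. Its ends $y,y'$ are opposite, so $\xi\in\n_y\cap\n_{y'}=0$.\qed

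\section{Asymptotic cones}\label{cones}

We first encode $\Omega_w$ in a complex. In this section $w$ is arbitrary unless otherwise stated. Let
$$Z_w=\{(g,x)\in G\times\B~|~\delta(x,gx)=w\},\qquad \K_w=R\pi_*\FF_{Z_w},$$
where $\pi\colon G\times\B\to G$ is the projection, which is proper. By base change, $\K_w$ is equivariant for conjugation.

\begin{lemma}\label{sheaf}
\begin{enumerate}
\item The stalk of $\K_w$ at $g$ is nonzero if and only if $g\in\Omega_w$.
\item If $(g,\xi)\in\SS(\K_w)$, then $\xi$ is nilpotent and $\Ad(g)\xi=\xi$.
\end{enumerate}
\end{lemma}
\pf The stalk is $R\Gamma_c(Y_w(g),\FF)$, and $Y_w(g)$ is the set of real points of a locally closed subvariety of ${\bf G}/{\bf P}$. If it is non-empty, it has a nonzero fundamental class in Borel--Moore homology with coefficients in $\FF_2$ (\cite{BH}, \cite[Chapter 11]{BCR}). Then its cohomology with compact support is nonzero. This proves 1.

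Let $(g,\xi)\in\SS(\K_w)$. By (S1), the covector $(\xi,0)$ lies in $\SS(\FF_{Z_w})$ at some point $(g,x)$. The sheaf $\FF_{Z_w}$ is a pull-back along the submersion $(g,x)\mapsto(x,gx)$. The kernel of the differential of this map contains $\p_x\oplus0$, so $\xi\in\n_x$ by (S2). Moreover $Z_w$ is stable under $(g,x)\mapsto(hgh^{-1},hx)$. Hence $\xi$ is orthogonal to $(\Ad(g^{-1})-1)\g$, that is, $\Ad(g)\xi=\xi$.\qed

Let now $s\in G$ be semisimple, with centralizer $H$, and let $\h=\g^s$, so that $\g=\h\oplus\h^\perp$. We define
\begin{equation}\label{us}
\uu_s=\left\{X\in\h~\left|~
\begin{array}{l}
\mbox{for all }t\in[0,1]:\\
\ad(tX)\mbox{ has no eigenvalue in }2\pi i{\mathbb Z}\setminus\{0\}\mbox{ on }\h,\\
\Ad(s\exp tX)\mbox{ has no eigenvalue }1\mbox{ on }\h^\perp
\end{array}\right.\right\}.
\end{equation}
This set is open, $H$-stable and star-shaped, and it contains the nilpotent cone $\N$ of $\h$. We put
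$$\Lambda=\{(Y,\xi)\in\h\times\N~|~[Y,\xi]=0\}\subset T^*\h.$$

\begin{lemma}\label{conic}There is a conic complex $\F$ on $\h$ with $\SS(\F)\subset\Lambda$ such that, for $X\in\uu_s$, we have $\F_X\neq0$ if and only if $s\exp X\in\Omega_w$.
\end{lemma}
\pf Let $\iota(X)=s\exp X$ for $X\in\uu_s$, and let $\F'=\iota^{-1}\K_w$. By \eqref{us}, the map $G\times\uu_s\to G$ given by $(h,X)\mapsto h\iota(X)h^{-1}$ is a submersion. The pull-back of $\K_w$ along it is the pull-back of $\F'$ along the second projection. By (S2), every covector of $\SS(\F')$ at $X$ is of the form $\iota^*\xi$ with $(\iota(X),\xi)\in\SS(\K_w)$.

By Lemma \ref{sheaf}, $\xi$ is nilpotent and fixed by $s\exp X$. The second condition in \eqref{us} gives $\xi\in\h$, and the first then gives $[X,\xi]=0$. The differential of $\iota$ is a power series in $\ad X$ with constant term $1$, so $\iota^*\xi=\xi$. Thus $\SS(\F')\subset\Lambda$.

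For $(X,\xi)\in\Lambda$ the matrix $X\xi$ is nilpotent, so $\kappa(X,\xi)=0$. By (S2), $\F'$ is locally constant on the open rays of $\uu_s$. Choose a ray-preserving diffeomorphism from $\h$ onto a ball in $\uu_s$ centred at $0$, equal to the identity near $0$. Let $\F$ be the pull-back of $\F'$ along it. Then $\F$ is conic and agrees with $\F'$ near $0$. The microsupport of a conic complex is stable under dilations of $\h$, so $\SS(\F)\subset\Lambda$. For $X\in\uu_s$ and small $t>0$ we have $\F_X\cong\F_{tX}=\F'_{tX}\cong\F'_X$, and Lemma \ref{sheaf} applies.\qed

The next Proposition is the key step.

\begin{proposition}\label{key}Let $\F$ be a conic complex on $\h$ with $\SS(\F)\subset\Lambda$, and let $X\in\h$. If $\F_X\neq0$, then $\F_e\neq0$ for some $e\in\AC_H(X)$.
\end{proposition}
\pf Let $\O=\Ad(H^\circ)X$. Since $\Lambda$ annihilates the tangent spaces to the orbits, $\F$ is locally constant on $\O$. Let ${\cal M}$ be the highest nonzero cohomology sheaf of $\F|_\O$, sitting in degree $j$, and let ${\cal L}$ be the dual local system. The group
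$$H_c^{j+\dim\O}(\O,\F\otimes{\cal L})=H_c^{\dim\O}(\O,{\cal M}\otimes{\cal L})$$
maps onto $H_c^{\dim\O}(\O,\FF)=\FF$. Therefore
\begin{equation}\label{nonzero}R\Gamma_c(\O,\F\otimes{\cal L})\neq0.\end{equation}
We shall construct a complex ${\cal E}$ supported on $\AC_H(X)$ such that the left hand side is, up to a shift, $R\Gamma_c(\h,\F\otimes{\cal E})$. This will give the statement.

\smallskip

{\em Step 1: construction of ${\cal E}$.} Let $M=\{(tY,t)~|~t>0,\ Y\in\O\}\subset\h\times\R$. Let ${\cal A}$ be the pull-back of ${\cal L}$ to $M$, extended by zero. It is conic and locally constant on $H^\circ$-orbits. Hence, if $((Y,t),(\xi,\tau))\in\SS({\cal A})$, then
\begin{equation}\label{ssA}(Y,t)\in\overline M,\qquad[Y,\xi]=0,\qquad\kappa(Y,\xi)+t\tau=0.\end{equation}

If $t=0$, then $Y\in\AC_H(X)$. If $t>0$, then $Y/t$ lies in $\overline\O$, so it has the same eigenvalues as $X$. Commuting matrices can be triangularized simultaneously over $\C$. So in this case $|\tau|\leq n\,{\rm sp}(X)\,{\rm sp}(\xi)$, where ${\rm sp}$ denotes the spectral radius.

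Consider the open cone
$$U=\{(\xi,\tau)\in\h\times\R~|~\tau<-n\,{\rm sp}(X)\,{\rm sp}(\xi)\}.$$
By (S3) and the above, every covector of $\SS({\cal A}^\wedge)$ at a point $(\xi,\tau)\in U$ has the form $(-Y,0)$, with $Y\in\AC_H(X)$ and $\kappa(Y,\xi)=0$. The projection $U\to\h$ is a topologically trivial bundle with fibre $\R$. By (S2), ${\cal A}^\wedge|_U$ is the pull-back of a conic complex on $\h$ whose microsupport lies in $\h\times(-\AC_H(X))$. By (S3), this complex is ${\cal E}^\wedge$ for a conic complex ${\cal E}$ supported on $\AC_H(X)$.

\smallskip

{\em Step 2: the restriction of ${\cal E}^\wedge$ to $\N$.} For $c\in\R$ let ${\cal T}_c$ be the direct image with proper support of ${\cal L}$ along the projection
$$\{(\xi,Y)\in\h\times\O~|~\kappa(\xi,Y)\leq c\}\longrightarrow\h.$$
By base change, the restriction of ${\cal A}^\wedge$ to $\h\times\{-c\}$ is ${\cal T}_c[-1]$. Since $\N\times\{-1\}\subset U$, we get ${\cal E}^\wedge|_\N\cong{\cal T}_1[-1]|_\N$.

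We claim that the restriction morphism ${\cal T}_1\to{\cal T}_0$ is an isomorphism over $\N$. Its cone has at $\xi$ the stalk $R\Gamma_c(\O_\xi,{\cal L})$, up to a shift, where
$$\O_\xi=\{Y\in\O~|~0<\kappa(\xi,Y)\leq1\}.$$
This set is empty if $\xi=0$. If $\xi\in\N$ is nonzero, the Jacobson--Morozov theorem gives $A\in\h$ with $[A,\xi]=\xi$. Then $\kappa(\xi,\Ad(\exp tA)Y)=e^{-t}\kappa(\xi,Y)$, so the flow of $A$ identifies $\O_\xi$ with
$$\{Y\in\O~|~\kappa(\xi,Y)=1\}\times[0,\infty).$$
A locally constant sheaf on $[0,\infty)$ has no cohomology with compact support. This proves the claim, and hence
\begin{equation}\label{onN}{\cal E}^\wedge|_\N\cong{\cal T}_0[-1]|_\N.\end{equation}

\smallskip

{\em Step 3.} By (S3) we may write $\F={\cal G}^\wedge$ with ${\cal G}$ conic. The hypothesis on $\SS(\F)$ shows that ${\cal G}$ is supported on $\N$. By definition ${\cal T}_0={\cal L}_\O^\wedge$, where ${\cal L}_\O$ is the extension of ${\cal L}$ by zero. Using \eqref{parseval}, then \eqref{onN}, and then \eqref{parseval} again, we obtain
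\begin{align*}
R\Gamma_c(\O,\F\otimes{\cal L})&\cong R\Gamma_c(\h,{\cal T}_0\otimes{\cal G})\\
&\cong R\Gamma_c(\h,{\cal E}^\wedge\otimes{\cal G})[1]\cong R\Gamma_c(\h,{\cal E}\otimes\F)[1].
\end{align*}
By \eqref{nonzero}, ${\cal E}\otimes\F$ has a nonzero stalk, necessarily at a point of $\AC_H(X)$.\qed

\begin{theorem}\label{main}Let $s\in G$ be semisimple with centralizer $H$, and let $X\in\uu_s$.
\begin{enumerate}
\item For any $w\in W$, if $s\exp X\in\Omega_w$ then $s\exp e\in\Omega_w$ for some $e\in\AC_H(X)$.
\item If $w$ is minimal elliptic, the converse holds.
\end{enumerate}
\end{theorem}
\pf Statement 1 follows from Lemma \ref{conic} and Proposition \ref{key}, because $\AC_H(X)\subset\N\subset\uu_s$.

For 2, let $e=\lim t_i\Ad(h_i)X$ with $s\exp e\in\Omega_w$. By Proposition \ref{open}, $s\exp(t_iX)\in\Omega_w$ for some $t_i\in(0,1]$. The complex in Lemma \ref{conic} is conic, so $s\exp X\in\Omega_w$.\qed

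\begin{remark}{\rm Let $s=1$ and let $X$ be a small positive multiple of the Harish-Chandra parameter of a discrete series representation. Then $\AC_G(X)$ is the wave front set of that representation (\cite{HHO}). See \cite{Tr} for the computation of the corresponding orbits in classical groups.}
\end{remark}

We now iterate Theorem \ref{main}. An element of $G$, or a one-parameter subgroup, is called elliptic if it lies in a compact subgroup.

\begin{definition}Let $G$ be semisimple. A class is called isolated if it contains an element $s\exp e$, where $s$ is elliptic, $e\in\g^s$ is nilpotent, and no nonzero element of the centre of $\g^s$ generates an elliptic one-parameter subgroup.
\end{definition}

\begin{corollary}\label{finite}Let $G$ be semisimple. There are finitely many isolated classes. For every class $\O$ there is a set $I(\O)$ of isolated classes, obtained by taking asymptotic cones, with the following property. For each minimal elliptic $w$, the class $\O$ meets $C(w)$ if and only if some class in $I(\O)$ does.
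\end{corollary}
\pf By the real Jordan decomposition, an element of $\O$ can be written as $s\exp X$, with $s$ elliptic and $X\in\g^s$ having real eigenvalues. Then $X\in\uu_s$. By Theorem \ref{main} we may replace $\O$ by finitely many classes of elements $s\exp e$ with $e\in\g^s$ nilpotent.

Suppose that such a class is not isolated, and let $Y\neq0$ in the centre of $\g^s$ generate an elliptic subgroup. The centralizer in $\g$ of $s_t=s\exp(-tY)$ contains $\g^s$ for all $t$. The operators $\Ad(s)$ and $\ad Y$ have a common eigenvector in $\g\otimes\C$ with eigenvalues $\zeta$ and $iy$, where $|\zeta|=1$ and $y\neq0$. So there is a least $t_0>0$ for which the inclusion is strict.

Put $s'=s_{t_0}$ and $X'=t_0Y+e$, so that $s\exp e=s'\exp X'$. We claim that $X'\in\uu_{s'}$. For $0<t\leq1$, the semisimple part $s'\exp(tt_0Y)$ of $s'\exp tX'$ has centralizer $\g^s\subset\g^{s'}$. This gives the second condition in \eqref{us}. An eigenvector of $\ad(tt_0Y)$ in $\g^{s'}\otimes\C$ with eigenvalue in $2\pi i{\mathbb Z}$ is fixed by $s'\exp(tt_0Y)$. It thus lies in $\g^s\otimes\C$ and commutes with $Y$. This gives the first condition.

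We may therefore apply Theorem \ref{main} at $s'$. Since $\dim\g^{s'}>\dim\g^s$, the process terminates, and it does not depend on $w$.

It remains to prove finiteness. Each $\g^s$ has finitely many nilpotent orbits, so we need only consider the elements $s$. Assume that there are infinitely many pairwise non-conjugate ones. We may take them in a maximal compact subgroup $G_c$, converging to some $s\in G_c$. By the slice theorem for $G_c$, after conjugation they have the form $s\exp Y_i$, with $0\neq Y_i\in{\rm Lie}(G_c)^s$ and $Y_i\to0$. For large $i$, the centralizer of $s\exp Y_i$ in $\g$ is the centralizer of $Y_i$ in $\g^s$. Its centre contains $Y_i$, a contradiction.\qed

Theorem \ref{main} and Corollary \ref{finite} together give Theorem A.

\section{The classical groups}\label{classical}

Let $\D$ be $\R$, $\C$ or ${\mathbb H}$, with its standard conjugation. Let $V$ be a $\D$-vector space with a nondegenerate form which is Hermitian or, for $\D\neq\C$, skew-Hermitian. Its isometry group is $O(p,q)$, $Sp_{2n}(\R)$, $U(p,q)$, $Sp(p,q)$ or $O^*(2n)$. We take $p\geq q$, and we let $G$ be this group, except that $G=SO(p,q)$ with $p+q\geq3$ in the orthogonal case. Let $r\geq1$ be the Witt index. Then $V$ is the orthogonal sum of a split space of dimension $2r$ and an anisotropic space $V_0$, which is positive definite if the form is Hermitian.

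By a flag we mean a chain $F_1\subset\cdots\subset F_r$ of totally isotropic subspaces with $\dim F_i=i$. Let $w$ be a signed permutation. Two flags $F,F'$ are in position $w$ if there are mutually orthogonal hyperbolic pairs $(x_i,x_{-i})$ with
$$F_i=\langle x_1,\ldots,x_i\rangle,\qquad F'_i=\langle x_{w(1)},\ldots,x_{w(i)}\rangle.$$

Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_\sigma>0)$ be a partition of $r$, with $\sigma$ even if $G=SO(r,r)$. Put $a_j=\lambda_1+\cdots+\lambda_{j-1}$, and let $w_\lambda$ be the signed permutation
$$a_j+1\mapsto a_j+2\mapsto\cdots\mapsto a_j+\lambda_j\mapsto-(a_j+1)\qquad(1\leq j\leq\sigma).$$
The $w_\lambda$ are minimal elliptic, and they represent all the elliptic classes (\cite[\S3.4]{GP}, \cite[1.6, 2.2, 2.3]{L1}).

Let $\Omega_\lambda$ be the set of $g\in G$ such that $F$ and $gF$ are in position $w_\lambda$ for some flag $F$. Then $\Omega_\lambda=\Omega_{w_\lambda}$. For $SO(r,r)$, where the flags form two orbits, this uses (W2) and the stability of each elliptic class under the diagram automorphism. Thus $\Omega_\lambda$ is open, and it is stable under conjugation by all similitudes of $V$.

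\subsection{Signed diagrams}

Let $e\in\g$ be nilpotent and let $\rho_d$ be the rank of $e^d$ over $\D$, for $d\geq0$. Put
$$b_d(x,y)=c_d\,(e^dx,y),$$
where $c_d=i^d$ if $\D=\C$ and $c_d=(-1)^{\lfloor d/2\rfloor}$ otherwise. The form $b_d$ is Hermitian or skew-Hermitian. In the first case we let $(p_d,q_d)$ be its signature. In the second case we put $p_d=q_d=\rho_d/2$.

The orbit of $e$ under the isometry group is described by its signed diagram (\cite[Chapter 9]{CM}). There is one row $(\mu,\eta)$ for each Jordan block, where $\mu$ is the size of the block. If $b_{\mu-1}$ is Hermitian, the blocks of size $\mu$ split off orthogonally, and $\eta=\pm1$ is the sign of $b_{\mu-1}$ on a generator. Otherwise $\eta=0$, and for $\D=\R$ the number of such rows of a given length is even.

On a single block the matrix of $b_d$ is anti-triangular. Writing $\overline m\in\{0,1\}$ for the parity of $m$, one gets
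\begin{equation}\label{rows}
p_d=\frac12\sum_{\mu>d}\left(\mu-d+\eta\,\overline{\mu-d}\right),\qquad
q_d=\frac12\sum_{\mu>d}\left(\mu-d-\eta\,\overline{\mu-d}\right).
\end{equation}

We shall use Djokovi\'c's description of the closure order (\cite{Dj}): a nilpotent element $e'$ lies in the closure of the orbit of $e$ under the isometry group if and only if $p_d(e')\leq p_d(e)$ and $q_d(e')\leq q_d(e)$ for all $d$. In this case we say that $e$ dominates $e'$. Since $\Omega_\lambda$ is open,
\begin{equation}\label{dom}
\mbox{if $e$ dominates $e'$ and $\exp e'\in\Omega_\lambda$, then $\exp e\in\Omega_\lambda$.}
\end{equation}

We fix $\lambda$ and put $R_d=\sum_j\max(2\lambda_j-d,0)$. For odd $j\leq\sigma$ let $I_j=[2\lambda_{j+1},2\lambda_j]$, with $\lambda_{\sigma+1}=0$. The conditions of Theorem B are the following.
\begin{itemize}
\item[(C1)] $\rho_d\geq R_d$ for odd $d$, and $p_d,\,q_d\geq R_d/2$ for even $d$.
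\item[(C2)] If $G$ is orthogonal, $\rho_d>R_d$ for every even $d$ lying in some $I_j$.
\end{itemize}

\subsection{The necessary conditions}

The next Lemma adapts the vectors introduced by Lusztig in \cite[\S3]{L1}. For an isometry $g$, we call $v_1,\ldots,v_\sigma$ a {\em $\lambda$-system} if
\begin{align}
&(g^iv_j,v_j)=0\ \mbox{ for }|i|<\lambda_j,\qquad(g^{\lambda_j}v_j,v_j)\neq0,\label{self}\\
&(g^iv_t,v_j)=0\ \mbox{ for }t<j\mbox{ and }-\lambda_t\leq i<\lambda_t.\label{cross}
\end{align}

\begin{lemma}\label{system}
\begin{enumerate}
\item For a $\lambda$-system, the vectors $g^iv_j$ with $-\lambda_j\leq i<\lambda_j$ form a basis of a nondegenerate subspace. Those with $i\geq0$ span a totally isotropic subspace.
\item Every $g\in\Omega_\lambda$ has a $\lambda$-system.
\end{enumerate}
\end{lemma}
\pf The isotropy in 1 is immediate from \eqref{self} and \eqref{cross}. For $0\leq i<\lambda_t$ and $0\leq i'<\lambda_{t'}$ consider
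$$(g^iv_t,g^{i'-\lambda_{t'}}v_{t'})=(g^{i-i'+\lambda_{t'}}v_t,v_{t'}).$$
It vanishes if $i<i'$, and also if $i=i'$ and $t>t'$. It is nonzero if $(i,t)=(i',t')$. So the vectors with $i\geq0$ pair with the others through an invertible triangular matrix, and the whole Gram matrix is invertible.

For 2, let $F$ and $gF$ be in position $w=w_\lambda$, with hyperbolic pairs $(x_i,x_{-i})$ as above. Assume that $v_1,\ldots,v_{j-1}$ have been found and that $E=F_{a_j}$ is spanned by the $g^iv_t$ with $t<j$ and $0\leq i<\lambda_t$. Let $Z$ be the span of the $g^iv_t$ with $t<j$ and $-\lambda_t\leq i<\lambda_t$. By 1 we have $E^\perp=E\oplus Z^\perp$. So there is $v_j\in F_{a_j+1}\setminus E$ orthogonal to $Z$, which is \eqref{cross}.

By \eqref{cross} and $\lambda_j\leq\lambda_t$, we have $g^hv_j\in E^\perp$ for $1\leq h\leq\lambda_j$. Since $w$ preserves $\{\pm1,\ldots,\pm a_j\}$,
$$gF_{a_j+h}\cap E^\perp\subset E+\langle x_{w(a_j+1)},\ldots,x_{w(a_j+h)}\rangle.$$
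If $g^{h-1}v_j\in F_{a_j+h}\setminus F_{a_j+h-1}$, then $g^hv_j$ lies in this space and has a nonzero coefficient at $x_{w(a_j+h)}$. By induction, $g^hv_j\in F_{a_j+h+1}\setminus F_{a_j+h}$ for $h<\lambda_j$, and $g^{\lambda_j}v_j$ has a nonzero coefficient at $x_{-(a_j+1)}$. This gives \eqref{self}, and also the inductive hypothesis for $j+1$.\qed

\begin{proposition}\label{nec}If $g=\exp e\in\Omega_\lambda$, then {\rm(C1)} and {\rm(C2)} hold.
\end{proposition}
\pf Let $v_1,\ldots,v_\sigma$ be a $\lambda$-system. By Lemma \ref{system} (1), the map $(g-1)^d$ is injective on the span of the $g^iv_j$ with $-\lambda_j\leq i<\lambda_j-d$. So $\rho_d\geq R_d$ for all $d$.

Let $d=2m$ and put
$$f=(g-2+g^{-1})^m=(2\sinh(e/2))^{2m},\qquad\phi(x,y)=(fx,y).$$
Then $f=e^dT^2$ with $T$ self-adjoint, invertible and commuting with $e$. So $\phi$ is isometric to $\pm b_d$.

The span of the $g^iv_j$ with $0\leq i<\lambda_j-m$ has dimension $R_d/2$. It is totally isotropic for $\phi$ by \eqref{self} and \eqref{cross}, and $f$ is injective on it. If $b_d$ is Hermitian this gives $p_d,q_d\geq R_d/2$. Otherwise these inequalities follow from $\rho_d\geq R_d$. Thus (C1) holds.

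Let $G$ be orthogonal and assume $\rho_d=R_d$. Then $\phi$ induces a nondegenerate symmetric form on $V'=V/{\rm Ker}f$, which has dimension $R_d$, and $g$ acts on $V'$ as a unipotent isometry. Let $k$ be the number of $j$ with $\lambda_j>m$. The images of $v_1,\ldots,v_k$ form a system in $V'$ for the partition $(\lambda_1-m,\ldots,\lambda_k-m)$. By Lemma \ref{system} (1), their translates $g^iv_t$ with $m-\lambda_t\leq i<\lambda_t-m$ form a basis of $V'$.

If $\lambda_j=m$ for some $j\leq\sigma$, then $v_j$ is $\phi$-orthogonal to this basis by \eqref{cross}. On the other hand $\phi(v_j,v_j)=2(g^mv_j,v_j)\neq0$, which is impossible.

The basis vectors with $i\geq0$ span a Lagrangian subspace $E'$ of $V'$, and $E'\cap g^{-1}E'$ has codimension $k$ in $E'$. Since $g$ has determinant $1$ on $V'$, the number $k$ is even.

So $d$ is none of the $2\lambda_j$, and an even number of them exceed it. This means that $d$ lies in no $I_j$, which is (C2).\qed

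\subsection{The sufficient conditions}

We shall produce elements of $\Omega_\lambda$ as direct sums. Cut $\lambda$ into consecutive segments $\lambda^1,\ldots,\lambda^l$. Let $V=V^1\perp\cdots\perp V^l\perp V'$, where $V^i$ has Witt index $|\lambda^i|$ and $V'\subset V_0$. If $g^i\in\Omega_{\lambda^i}$ in $V^i$, then concatenating the hyperbolic pairs shows that $g^1\oplus\cdots\oplus g^l\oplus1\in\Omega_\lambda$.

\begin{proposition}\label{suf1}If $G$ is not orthogonal and {\rm(C1)} holds, then $\exp e\in\Omega_\lambda$.
\end{proposition}
\pf Consider first a split space of dimension $2m$ and the partition $(m)$. Then $w_{(m)}$ is a Coxeter element. A product of nontrivial elements of the negative simple root subgroups, taken in the order of a reduced word, is unipotent and lies in its cell. By Proposition \ref{nec} it has $\rho_{2m-1}\geq1$, so it has a single Jordan block. Conjugation by a similitude with multiplier $-1$ changes the sign of this block.

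Taking direct sums, we find $\exp e'\in\Omega_\lambda$, where $e'$ vanishes on $V_0$ and has the further rows $(2\lambda_j,\eta_j)$. Here all $\eta_j=0$ if $G=Sp(p,q)$, and otherwise the signs $\eta_j=\pm1$ are arbitrary. For even $d>0$ we have $p_d(e')=q_d(e')=R_d/2$. For $Sp(p,q)$ the same holds for odd $d$, and \eqref{dom} finishes the proof.

In the remaining cases $b_d$ is Hermitian for odd $d$. For such $d$ let $k_d$ be the number of $j$ with $2\lambda_j>d$, and put
$$\alpha_d=p_d-R_{d+1}/2,\qquad\beta_d=q_d-R_{d+1}/2.$$
These are non-negative integers, by (C1) and because $p_d\geq p_{d+1}$ and $q_d\geq q_{d+1}$. By \eqref{rows}, $e$ dominates $e'$ provided that, for each odd $d$, the sequence $\eta_1,\ldots,\eta_{k_d}$ contains at most $\alpha_d$ positive signs and at most $\beta_d$ negative signs.

We claim that for odd $d'\leq d$
\begin{equation}\label{mixed}\alpha_{d'}+\beta_d\geq k_d,\qquad\beta_{d'}+\alpha_d\geq k_d.\end{equation}
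For $d'=d$ this is $\rho_d\geq R_d$. Let $d'<d$. By \eqref{rows}, a row of length $\mu\geq d$ contributes $\frac12(1-(-1)^{\mu-d}\eta)$ both to $q_{d-1}-q_d$ and to $p_{d'}-p_{d'+1}$. A shorter row contributes $0$ to the former and a non-negative amount to the latter. Using (C1) at $d'+1$ and at $d-1$, we get
$$\alpha_{d'}\geq p_{d'}-p_{d'+1}\geq q_{d-1}-q_d\geq R_{d-1}/2-q_d=k_d-\beta_d.$$
The second inequality in \eqref{mixed} is proved in the same way.

Let $A_j$ and $B_j$ be the minima of $\alpha_d$ and of $\beta_d$ over the odd $d<2\lambda_j$. They are non-decreasing in $j$, and $A_j+B_j\geq j$ by \eqref{mixed}. So we can choose the signs one after the other in such a way that $\eta_1,\ldots,\eta_j$ contains at most $A_j$ positive and at most $B_j$ negative signs. Taking $j=k_d$ shows that $e$ dominates $e'$, and \eqref{dom} applies.\qed

Let now $G$ be orthogonal. For even $d$ we put
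$$\alpha_d=p_d-R_d/2,\qquad\beta_d=q_d-R_d/2.$$
We say that $+1$ (respectively $-1$) is {\em admissible} for the odd index $j$ if $\alpha_d\geq1$ (respectively $\beta_d\geq1$) for all even $d\in I_j$.

\begin{lemma}\label{admissible}Let $G$ be orthogonal, assume {\rm(C1)} and {\rm(C2)}, and let $j\leq\sigma$ be odd. Then $\rho_d>R_d$ for all odd $d\in I_j$, and some sign is admissible for $j$.
\end{lemma}
\pf For odd $d\in I_j$, the number $R_d$ is a sum of $j$ odd terms, while $\rho_d$ is the rank of an alternating form. The first assertion follows from (C1).

Let $m_d$ be the number of rows of length at least $d$. For odd $d$ let $o_d^\pm$ be the number of rows of length $d$ and sign $\pm1$. If $d$ is even and $d,d+2\in I_j$, then \eqref{rows} gives
\begin{equation}\label{steps}
\alpha_{d+2}-\alpha_d=j-m_{d+2}-o^+_{d+1},\qquad\beta_{d+2}-\beta_d=j-m_{d+2}-o^-_{d+1}.
\end{equation}

Suppose that no sign is admissible. Choose even $d,d'\in I_j$ with $\alpha_d=0=\beta_{d'}$ and $|d-d'|$ minimal. By (C2) we have $\alpha+\beta\geq1$ at all even points of $I_j$, so $d\neq d'$. By symmetry we may assume $d<d'$. Then $\alpha_{d+2}\geq1$ and $\beta_{d'-2}\geq1$. By \eqref{steps},
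$$m_{d+2}\leq j-1,\qquad m_{d'-1}\geq j+1.$$
This forces $d'=d+2$. But then
\begin{align*}
\rho_{d+1}-R_{d+1}&=(\rho_{d+2}+m_{d+2})-(R_{d+2}+j)\\
&=\alpha_{d+2}+m_{d+2}-j=-o^+_{d+1}\leq0,
\end{align*}
contradicting the first assertion.\qed

\begin{proposition}\label{suf2}If $G$ is orthogonal and {\rm(C1)} and {\rm(C2)} hold, then $\exp e\in\Omega_\lambda$.
\end{proposition}
\pf Call a partition $(\nu_1,\ldots,\nu_k)$ a chain if $\nu_2=\nu_3$, $\nu_4=\nu_5$, and so on, as far as both terms are defined. We use the unipotent elements constructed by Lusztig in \cite[\S2]{L1}. They are given by products of root elements, and they are defined over the prime field for the split forms. For a chain $\nu$ of size $m$, they provide an element of $\Omega_\nu$ with Jordan blocks
\begin{align*}
&2\nu_1+1,\ 2\nu_2,\ \ldots,\ 2\nu_{k-1},\ 2\nu_k-1&&\mbox{in }SO(m,m),\mbox{ if $k$ is even},\\
&2\nu_1+1,\ 2\nu_2,\ \ldots,\ 2\nu_k&&\mbox{in }SO(m+1,m),\mbox{ if $k$ is odd}.
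\end{align*}

Let $\eta$ be the sign of the first row. For $k$ even, the two odd rows have opposite signs, and both values of $\eta$ occur because we may conjugate by a similitude with multiplier $-1$. For $k$ odd we have $\eta=+1$. Let $I=[2\nu_k,2\nu_1]$ for $k$ even and $I=[0,2\nu_1]$ for $k$ odd. By \eqref{rows}, the invariants of this element exceed the bounds in (C1) for $\nu$ as follows.
\begin{itemize}
\item For $d\notin I$ there is no excess.
\item For odd $d\in I$, the rank $\rho_d$ has excess $1$.
\item For even $d\in I$, the pair $(p_d,q_d)$ has excess $(1,0)$ if $\eta=+1$ and $(0,1)$ if $\eta=-1$.
\end{itemize}

By Lemma \ref{admissible} we may choose an admissible sign $\eta_j$ for each odd $j$. If $j\geq3$ and $\lambda_{j-1}=\lambda_j=\lambda_{j+1}$, then $I_j\subset I_{j-2}$, and we take $\eta_j=\eta_{j-2}$. If $\sigma$ is odd, then $V_0\neq0$, $0\in I_\sigma$ and $\beta_0=0$, so $\eta_\sigma=+1$.

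Cut $\lambda$ just before each odd $j\geq3$ for which $\lambda_{j-1}>\lambda_j$ or $\eta_{j-2}\neq\eta_j$. Each segment is a chain. Its indices carry a common sign, and its interval $I$ is the union of the corresponding $I_j$. Only the last segment can have an odd number of parts. Let $\exp e'\in\Omega_\lambda$ be the direct sum of the above elements, taken with these signs, and of the identity on the remaining part of $V_0$.

We check that $e$ dominates $e'$. There is nothing to prove for $d=0$, or if $d$ lies in no $I_j$. An odd $d$ lies in at most one $I_j$, and then $\rho_d(e')=R_d+1\leq\rho_d(e)$ by Lemma \ref{admissible}.

Let $d>0$ be even. The odd indices $j$ with $d\in I_j$ are consecutive, and all of them except possibly the first and the last satisfy $\lambda_{j-1}=\lambda_j=\lambda_{j+1}$. By our choice of signs they belong to at most two segments. If there are two, their signs are opposite. Hence $p_d(e')$ and $q_d(e')$ exceed $R_d/2$ by at most $1$, and they do so only when the corresponding sign is admissible for some $j$ with $d\in I_j$. Thus $e$ dominates $e'$, and \eqref{dom} applies.\qed

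\begin{remark}{\rm Lusztig's theorem does not carry over to $\R$ in either of the two obvious ways.

In $U(6,4)$, a unipotent element of Jordan type $(5,3,2)$ has $(p_2,q_2)=(3,1)$. So it is not in $\Omega_{(2,2)}$, although its complex class has in its closure the type $(4,4,1,1)$, which occurs in $\Omega_{(2,2)}$.

In $SO(8,8)$, for $\lambda=(3,2,2,1)$, the complex class $\Phi(w_\lambda)$ has type $(7,4,4,1)$. The real class with rows $(7,+),(5,-),(3,-),(1,+)$ satisfies (C1) and (C2), so it lies in $\Omega_\lambda$. It has $\alpha_2=\beta_6=0$, so its closure contains no real form of $\Phi(w_\lambda)$.}
\end{remark}

Propositions \ref{nec}, \ref{suf1} and \ref{suf2} prove Theorem B. Combining it with Theorem \ref{main} we obtain the following criterion.

\begin{theorem}\label{final}Let $G$ be one of $U(p,q)$, $SO(p,q)$, $Sp_{2n}(\R)$, $Sp(p,q)$, $O^*(2n)$. Let $g\in G$ have no negative real eigenvalue, and let $X$ be its principal logarithm. Then the class of $g$ meets $Pw_\lambda P$ if and only if some $e\in\AC_G(X)$ satisfies {\rm(C1)} and {\rm(C2)}. For $G=U(p,q)$ this applies to every element, after multiplication by a suitable scalar.
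\end{theorem}
\pf The principal logarithm commutes with taking adjoints and changes sign under inversion, so $X\in\g$. The imaginary parts of its eigenvalues lie in $(-\pi,\pi)$. Those of $\ad X$ therefore lie in $(-2\pi,2\pi)$, and $X\in\uu_1$. The criterion follows from Theorem \ref{main} with $s=1$ and Theorem B.

In $U(p,q)$ the scalars of modulus $1$ act trivially on flags, and every element has a multiple by such a scalar with no negative real eigenvalue.\qed

\end{document}
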